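\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\bH{\mathbf H}
\def\bP{\mathbf P}
\def\bS{\mathbf S}
\def\E{\mathbb E}
\def\GF{{\rm GF}}
\def\GL{{\rm GL}}
\def\rk{{\rm rk}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}

\begin{document}

\title{Hermitian and symmetric rank distance codes\\ with large even minimum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cH_{n,q^2}$ and $\cS_{n,q}$ be the spaces of $n\times n$ Hermitian matrices over $\GF(q^2)$ and symmetric matrices over $\GF(q)$, with the rank distance. For odd $n$ we prove that an $(n-1)$--code of $\cH_{n,q^2}$ has at most $q^{2n+6}$ elements. The previous bound had order $q^{3n-1}$, and additive codes of size $q^{2n}$ exist, so the maximum size is determined up to a factor independent of $n$. For even $n\ge4$ we show that a partial spread of the Hermitian polar space $\cH(2n-1,q^2)$ has $O(q^{2n-2})$ members. Finally, if $q$ is odd and $n$ is even and large, an $(n-2)$--code of $\cS_{n,q}$ exceeds the additive bound by a factor of at most $8/3$.

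\medskip
\noindent\textbf{Keywords:} Hermitian rank distance codes; symmetric rank distance codes; partial spreads; Hermitian polar spaces.
\end{abstract}

\section{Introduction}

For a prime power $q$, write $\cH_{n,q^2}$ for the space of $n\times n$ Hermitian matrices over $\GF(q^2)$ and $\cS_{n,q}$ for the space of $n\times n$ symmetric matrices over $\GF(q)$. A subset $\cC$ of either space is a {\em $d$--code} if $\rk(A-B)\ge d$ for all distinct $A,B\in\cC$, and it is {\em additive} if it is a subgroup.

The largest size of an additive $d$--code is known. It is $q^{n(n-d+1)}$ in the Hermitian case \cite{S3,SZ}, and $q^{n(n-d+2)/2}$ in the symmetric case when $q$ is odd and $n-d$ is even \cite{S1}. For odd $d$ the additive bounds are valid for all codes. For even $d$ they are not, as shown by Gow, Lavrauw, Sheekey and Vanhove \cite{GLSV}, by Cossidente, Marino and Pavese \cite{CMP}, and by Messia and Zullo \cite{MZ}. The general upper bounds for even $d$ are due to Schmidt \cite{S1,S3} and come from Delsarte's linear program; see also \cite{SW}. In the Hermitian case they exceed the additive bound by a factor of about $q^{n-1}$. The question is which of the two bounds is closer to the truth. We answer it for two infinite families of parameters, both times in favour of the additive bound.

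\bigskip

Let $n\ge3$ be odd and let $\cC$ be a largest $(n-1)$--code of $\cH_{n,q^2}$. By \cite[Theorems 2 and 4]{S3},
\begin{equation}\label{old}
q^{2n}\le|\cC|\le q^{2n-2}(q^{n+1}-q^n+q^2-q+1).
\end{equation}
Our main result (Theorem \ref{main}) is that
$$
|\cC|\le q^{2n+6}.
$$
This improves \eqref{old} for every $q$ and every $n\ge9$, by a factor exponential in $n$. For fixed $q$ it shows that $|\cC|$ has order exactly $q^{2n}$.

\bigskip

The $n$--codes of $\cH_{n,q^2}$ correspond to partial spreads of the polar space $\cH(2n-1,q^2)$. For even $n$, Ihringer \cite{I} bounded their size by $(q^{2n}-1)/(q+1)$. For $q=p^t$ with $p$ prime, Ihringer, Sin and Xiang \cite{ISX} bounded the size of a partial spread by
$$
\Big(p^{2n-1}-p\,\frac{p^{2n-2}-1}{p+1}\Big)^t+1,
$$
which always exceeds $q^{2n-1.6}$. For even $n\ge4$ we prove (Theorem \ref{spread}) that a partial spread has at most
$$
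\frac{2q^{2n-1}}{q+1}+2q^{3n/2}
$$
members. The exponent thus drops to $2n-2$ in every characteristic. We obtain nothing new for $n=2$.

\bigskip

In the last section $q$ is odd and $n$ is even. An additive $(n-2)$--code of $\cS_{n,q}$ can have $q^{2n}$ elements, while \cite[Proposition 3.7]{S1} allows $(q-1+q^{-1})q^{2n}$ for an arbitrary one. For $n$ large in terms of $q$, we replace this factor by the absolute constant $8/3$ (Theorem \ref{sym}).

\bigskip

We attach a quadratic phase to each codeword and average over the code. For a code much larger than the additive bound, the distance distribution forces this average to be large. We then exploit the invariance of tensor powers of quadratic phases under a classical group. This invariance is familiar from the Weil representation and the theory of stabilizer states, see \cite{GNW}. The Gram matrix of the Hermitian phases is essentially the idempotent used in \cite{I}. As in the semidefinite bounds initiated by Schrijver \cite{Sch}, the gain over linear programming comes from considering more than two codewords at a time. The Hermitian proofs are elementary. The symmetric case also needs a version of the inverse theorem for the Gowers $U^3$ norm, whose proof follows the approach of \cite{GT,AD}.

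\section{Preliminaries}

\subsection{Matrices and polar spaces}

For an $n\times n$ matrix $A$ let $L(A)$ be its graph, consisting of the vectors $(h,Ah)$. Then $L(A)\cap L(B)$ has vector dimension $n-\rk(A-B)$. The map $A\mapsto L(A)$ identifies $\cH_{n,q^2}$ with the generators of $\cH(2n-1,q^2)$ disjoint from any one given generator, see \cite[Proposition 9.5.10]{BCN} or \cite{CMP}. In particular a partial spread with $N+1$ members yields an $n$--code of size $N$. The total number of generators is $\prod_{i=1}^n(q^{2i-1}+1)$.

\subsection{Character sums}

The symbol $\E$ denotes a uniform average, and $\E_A$, $\E_{A,B}$ are averages over the code under consideration. Complex functions on a finite set $X$ form the space $L^2(X)$, with $\langle f,g\rangle=\E_xf(x)\overline{g(x)}$. A function $k$ on $X\times Y$ is also regarded as the operator $g\mapsto\E_yk(\cdot,y)g(y)$, whose Hilbert--Schmidt norm is $\|k\|$.

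Fix a non--trivial additive character $\psi$ of $\GF(q)$. If $Q$ is a quadratic form in $j$ variables with non--degenerate polar form, then $|\E_x\psi(Q(x))|=q^{-j/2}$. For even $j$ this average is positive if $Q$ is hyperbolic and negative if $Q$ is elliptic.

The next statement combines the Balog--Szemer\'edi--Gowers theorem with Ruzsa's theorem, see \cite[Theorems 2.29 and 5.27]{TV}. It is used only in Section \ref{symmetric}.

\begin{lemma}\label{bsg}
For every prime $p$ and $\delta>0$ there is a constant $C$ with the following property. If $Z$ is a finite subset of a vector space over $\GF(p)$ and $z+z'=z''$ has at least $\delta|Z|^2$ solutions in $Z$, then some coset of a subgroup of order at most $C|Z|$ contains at least $|Z|/C$ elements of $Z$.
\end{lemma}

\section{Hermitian matrices and quadratic phases}

In this section and the next, $K=\GF(q^2)$ and $D=|K^n|=q^{2n}$. For $\alpha\in K$ put $\bar\alpha=\alpha^q$ and $\Tr(\alpha)=\alpha+\bar\alpha$, and let $u^*$ be the conjugate transpose of $u\in K^n$. Let $\cC$ be any non--empty subset of $\cH_{n,q^2}$, of size $N$.

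Put $v_A(u)=\psi(u^*Au)$. The norm form of $K$ is elliptic, so diagonalizing $A-B$ gives
$$
\langle v_A,v_B\rangle=(-q)^{-\rk(A-B)}.
$$
Define
$$
\lambda=\|\E_Av_A\|^2=\E_{A,B}(-q)^{-\rk(A-B)},\qquad \phi=\lambda^{-1/2}\,\E_Av_A.
$$
Here $\lambda>0$, because $v_A(0)=1$. The function $\phi$ is a unit vector, and $\phi(\alpha u)$ depends on $\alpha\in K$ only through $\alpha\bar\alpha$.

Let $Z$ be the set of pairs $(h,y)\in K^n\times K^n$ with $h\ne0$ and $h^*y\in\GF(q)$. It has $D(D-1)/q$ elements and contains the non--zero vectors of every $L(A)$. For $z=(h,y)\in Z$ let $\pi(z)$ be the proportion of $A\in\cC$ with $z\in L(A)$, and put
$$
c(z)=\E_u\,\phi(u+h)\overline{\phi(u)}\,\psi(-\Tr(u^*y)-h^*y),\qquad \tilde c(z)=\E_{\alpha\in K\setminus\{0\}}\,c(\alpha z).
$$
Both have modulus at most $1$. If $\phi_A=\phi\,\overline{v_A}$ and $c_A(h)=\E_u\phi_A(u+h)\overline{\phi_A(u)}$, then $c_A(0)=1$ and $c_A(h)=c(h,Ah)$ for $h\ne0$. We shall compare the three numbers
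$$
b=\sum_{z\in Z}\Big(\pi(z)-\frac qD\Big)^2,\qquad T=\frac1D\sum_{z\in Z}|\tilde c(z)|^2,\qquad W=\sum_{z\in Z}\pi(z)|\tilde c(z)|^2.
$$
Since $\sum\pi(z)=D-1$ and $\sum\pi(z)^2=\E_{A,B}|\ker(A-B)|-1$, the first of them is determined by the distances in $\cC$:
\begin{equation}\label{b}
b=\E_{A,B}|\ker(A-B)|-q-1+q/D.
\end{equation}

Fix $h\ne0$, $x\in K^n$ and $s\in\GF(q)$, and let $y$ run over the $D/q$ vectors with $(h,y)\in Z$. Then
\begin{equation}\label{orth}
\E_y\,\psi(\Tr(x^*y)-s\,h^*y)=
\begin{cases}1&\mbox{if $x=\beta h$ with $\Tr(\beta)=s$,}\\0&\mbox{otherwise.}\end{cases}
\end{equation}
Indeed this character is trivial on the hyperplane $h^*y=0$ only if $x=\beta h$ for some $\beta\in K$, and it then equals $\psi((\Tr(\beta)-s)h^*y)$.

\begin{lemma}\label{lower}
$D\lambda-q-1\le\sqrt{bDT}$.
\end{lemma}
\begin{proof}
We have $\sum_hc_A(h)=D|\langle\phi,v_A\rangle|^2$ and $\E_A\langle\phi,v_A\rangle=\sqrt\lambda$. Hence $\sum_z\pi(z)c(z)\ge D\lambda-1$. By \eqref{orth},
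$$
\frac qD\sum_zc(z)=\frac1D\sum_{\Tr(\beta)=1}\ \sum_{h\ne0}\phi(\bar\beta h)\overline{\phi(-\beta h)}=\frac1D\sum_{\Tr(\beta)=1}\ \sum_{h\ne0}|\phi(\beta h)|^2\le q.
$$
As $\pi$ is invariant under non--zero scalars, $c$ may be replaced by $\tilde c$ in both sums. Thus $\sum_z(\pi(z)-q/D)\tilde c(z)\ge D\lambda-q-1$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

The following upper bound on $T$ is the main step.

\begin{lemma}\label{upper}
$\displaystyle T\le\frac2{q(q-1)}+\sqrt{\frac{1+W}{D\lambda}}$.
\end{lemma}
\begin{proof}
We start from $DT=\E_\alpha\sum_zc(z)\overline{c(\alpha z)}$. Put $t=\alpha\bar\alpha$. The substitution $u=u'/\bar\alpha$ gives
$$
c(\alpha h,\alpha y)=\E_{u'}\,\phi\big((u'+th)/\bar\alpha\big)\,\overline{\phi(u'/\bar\alpha)}\ \psi(-\Tr(u'^*y)-t\,h^*y).
$$
When $c(z)\overline{c(\alpha z)}$ is summed over $y$, relation \eqref{orth} retains the terms with $u'=u+\beta h$ and $\Tr(\beta)=1-t$. Write $w=u+h$ and
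$$
x_1=\frac{(1-\beta)u+\beta w}{\bar\alpha},\qquad x_2=\frac{\bar\beta u+(1-\bar\beta)w}{\bar\alpha}.
$$
Then
$$
\sum_yc(z)\overline{c(\alpha z)}=\E_{\Tr(\beta)=1-t}\ \E_u\ \overline{\phi(u)}\phi(w)\phi(x_1)\overline{\phi(x_2)}.
$$
For the excluded value $h=0$ the right side is non--negative. Adding this term and averaging over $\alpha$, we get
\begin{equation}\label{tau}
T\le\E_{\beta\in\cB}\,\tau_\beta,\qquad\mbox{where}\quad\tau_\beta=\E_{u,w}\,\overline{\phi(u)}\phi(w)\phi(x_1)\overline{\phi(x_2)}.
\end{equation}
Here $\cB$ consists of the $q(q-1)$ elements $\beta\in K$ with $\Tr(\beta)\ne1$, and $\alpha$ is any solution of $\alpha\bar\alpha=1-\Tr(\beta)$.

The map $(u,w)\mapsto(x_1,x_2)$ has determinant $t/\bar\alpha^2\ne0$, so $|\tau_\beta|\le1$. The values $\beta=0,1$ therefore contribute at most $2/(q(q-1))$ to \eqref{tau}. If $q=2$ there are no other values.

Let $\beta\in\cB\setminus\{0,1\}$. Expanding shows that $x_1x_1^*-x_2x_2^*=uu^*-ww^*$. Hence $v_A(u)=v_A(w)v_A(x_1)\overline{v_A(x_2)}$ for every $A$. Insert the definition of $\phi$ in the factor $\overline{\phi(u)}$ only. This yields
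$$
\sqrt\lambda\,\tau_\beta=\E_A\E_w\,\phi_A(w)\,\E_u\,\phi_A(x_1)\overline{\phi_A(x_2)}.
$$
Now apply the Cauchy--Schwarz inequality in $(A,w)$ and expand the square, calling the two copies of $u$ respectively $u+k$ and $u$. Since $x_1$ and $x_2$ are independent and uniform,
$$
\lambda|\tau_\beta|^2\le\E_A\E_w\Big|\E_u\,\phi_A(x_1)\overline{\phi_A(x_2)}\Big|^2=\E_A\E_k\,c_A\Big(\frac{1-\beta}{\bar\alpha}\,k\Big)\overline{c_A\Big(\frac{\bar\beta}{\bar\alpha}\,k\Big)}.
$$

For $s\in\GF(q)\setminus\{0\}$ let $R(s)=\E_A\E_hc_A(h)\overline{c_A(\kappa h)}$, where $\kappa\bar\kappa=s$. This does not depend on the choice of $\kappa$. We have shown that $\lambda|\tau_\beta|^2\le R(s)$, where $s$ is the norm of $\beta/(1-\beta)$. The map $\beta\mapsto\beta/(1-\beta)$ is a bijection from $\cB\setminus\{0,1\}$ onto the elements of norm different from $0$ and $1$. Moreover $R(s)\le R(1)$, by the Cauchy--Schwarz inequality. Consequently
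$$
\lambda\,\E_{\beta\in\cB\setminus\{0,1\}}|\tau_\beta|^2\le\E_{s\ne0,1}R(s)\le\E_{s\ne0}R(s)=\E_A\E_h\big|\E_{\kappa\ne0}\,c_A(\kappa h)\big|^2=\frac{1+W}D.
$$
So these values of $\beta$ contribute at most $\sqrt{(1+W)/(D\lambda)}$ to \eqref{tau}.
\end{proof}

\section{$(n-1)$--codes and $n$--codes of $\cH_{n,q^2}$}

\subsection{$(n-1)$--codes, $n$ odd}

\begin{lemma}\label{pairs}
If $\cC$ is an $(n-1)$--code, then $1+W\le q^2+DT/\sqrt N$.
\end{lemma}
\begin{proof}
Let $W_A$ be the sum of $|\tilde c(z)|^2$ over the non--zero $z\in L(A)$. Then $W=\E_AW_A$ and $W^2\le\E_AW_A^2$. Expand $W_A^2$ as a sum over pairs $(z,z')$. Two linearly independent vectors lie in $L(A)$ for at most one $A\in\cC$, so the independent pairs contribute at most $(DT)^2/N$ to $\E_AW_A^2$. The dependent pairs contribute at most $(q^2-1)W$, because $|\tilde c|\le1$. Thus $W^2\le(DT)^2/N+(q^2-1)W$, which implies the assertion.
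\end{proof}

\begin{theorem}\label{main}
Let $n\ge3$ be odd. Every $(n-1)$--code of $\cH_{n,q^2}$ has at most $q^{2n+6}$ elements.
\end{theorem}
\begin{proof}
For $n\le7$ this follows from \eqref{old}. Suppose that $n\ge9$ and $N>q^{2n+6}$.

Put $\gamma=q^n(-q)^{-\rk(A-B)}$, so that $\E_{A,B}\gamma=q^n\lambda$ and $\gamma^2=|\ker(A-B)|$. Since $n$ is odd, $\gamma\in\{-1,q\}$ whenever $A\ne B$. Hence $\E_{A,B}(\gamma+1)(\gamma-q)\le D/N$, and \eqref{b} gives
$$
b\le(q-1)q^n\lambda-1+q/D+D/N.
$$
Set
$$
x=(q-1)q^{-n}(D\lambda-q-1),\qquad y=(q-1)^2T,\qquad s=1-\frac{q^2-1}{q^n}-\frac qD-\frac DN.
$$
Then $s>0.97$ and $0\le b\le x-s$. In particular $x>0$, and Lemma \ref{lower} gives $x^2\le by\le(x-s)y$. Minimizing $x^2/(x-s)$ and $x^3/(x-s)$ over $x>s$, we find that $y\ge4s$ and $xy\ge27s^2/4$. Therefore
\begin{equation}\label{contra}
\frac{x(y-2)^2}y=xy\Big(1-\frac2y\Big)^2\ge\frac{27}{16}(2s-1)^2>1.4.
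\end{equation}

On the other hand, $D\lambda\ge q^nx/(q-1)$. Since $y>2$, Lemmas \ref{upper} and \ref{pairs} yield
$$
x(y-2)^2\le\frac{(q-1)^5}{q^n}\Big(q^2+\frac{DT}{\sqrt N}\Big)\le q^{7-n}+\frac{q^{n+3}}{\sqrt N}\,y\le\frac14+y.
$$
As $y>3$, this contradicts \eqref{contra}.
\end{proof}

\begin{cor}
Let $n\ge3$ be odd. The largest size of a set of generators of $\cH(2n-1,q^2)$ pairwise meeting in at most a point lies between $q^{2n}$ and $2q^{2n+6}$.
\end{cor}
\begin{proof}
The lower bound comes from \eqref{old}. Each generator is disjoint from a proportion $\prod_{i=1}^n(1+q^{1-2i})^{-1}>1/2$ of all generators. Hence some generator is disjoint from more than half of the members of the given set, and these members yield an $(n-1)$--code.
\end{proof}

\begin{remark}
For $q=2$, inequality \eqref{tau} gives $T\le1$. The implication from $s>0$ to $y\ge4s$ in the proof above holds for every $N$, so $s\le1/4$. Hence an $(n-1)$--code of $\cH_{n,4}$, $n$ odd, has at most $(4/3+o(1))\,4^n$ elements.
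\end{remark}

\subsection{Partial spreads of $\cH(2n-1,q^2)$, $n$ even}

\begin{theorem}\label{spread}
Let $n\ge4$ be even. A partial spread of $\cH(2n-1,q^2)$ has at most $2q^{2n-1}/(q+1)+2q^{3n/2}$ members.
\end{theorem}
\begin{proof}
Let the partial spread have $N+1\ge2$ members, let $\cC$ be the corresponding $n$--code, and put $\eta=N/D$. Since $n$ is even, $\lambda\ge q^{-n}$. The function $\pi$ takes only the values $0$ and $1/N$. Hence $W\le T/\eta$ and
$$
0\le b=(D-1)(1/N-q/D)\le(1-q\eta)/\eta.
$$
With $\sigma=(1-(q+1)q^{-n})^{-2}$, Lemma \ref{lower} gives $\eta/T\le\sigma(1-q\eta)$. Multiplying the inequality of Lemma \ref{upper} by $\eta/T$, we obtain
$$
\eta\le\frac{2\sigma(1-q\eta)}{q(q-1)}+q^{-n/2}\sqrt{\sigma^2+\sigma}.
$$
Since $(q+1)q^{-n}\le3/16$, we have $1\le\sigma\le1+3(q+1)q^{-n}$ and $\sigma^2+\sigma\le4$. Solving for $\eta$ yields
$$
N\le\frac{2\sigma D}{q(q+1)}+\frac{2(q-1)}{q+1}\,q^{3n/2}\le\frac{2q^{2n-1}}{q+1}+6q^{n-1}+2q^{3n/2}-\frac{4q^{3n/2}}{q+1}.
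$$
The result follows, because $6q^{n-1}+1\le4q^{3n/2}/(q+1)$ for $n\ge4$.
\end{proof}

\section{$(n-2)$--codes of $\cS_{n,q}$}\label{symmetric}

From now on $q$ is a fixed odd prime power, $F=\GF(q)$ and $D=|F^n|=q^n$. Suppose that for infinitely many even $n$ we are given an $(n-2)$--code $\cC$ of $\cS_{n,q}$ of size $N\ge D^2$. Fix a non--principal ultrafilter on these values of $n$. Limits, boundedness and the symbols $O$ and $o$ refer to this ultrafilter, and $X\gg Y$ means $Y=O(X)$. We shall prove that
$$
\theta=\lim D^2/N
$$
exceeds $3/8$.

\subsection{The distance distribution}

Let $E$ be an $F$--space of dimension $j\le4$ with a non--degenerate symmetric bilinear form, written as a dot product. Lines and planes of $E$ are vector subspaces of dimension one and two, and $-E$ is the same space with the opposite form. On $E^n=F^n\otimes E$ put $u\cdot w=\sum_iu_i\cdot w_i$, and let matrices act on the first tensor factor. Define
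$$
v_A(u)=\psi(\tfrac12\,u\cdot Au),\qquad f_E=\E_Av_A.
$$
These functions are invariant under the isometries of $E$. If $E=E'\perp E''$, then $v_A=v'_A\otimes v''_A$ for the corresponding functions on $E'^n$ and $E''^n$. As $|\langle v_A,v_B\rangle|=q^{-j\,\rk(A-B)/2}$, we have $\|f_E\|^2=O(D^{-j/2})$.

Let $g_E$ be equal to $D^{j/4}f_E$ on the tuples whose entries span $E$, and zero elsewhere. Put $m(E)=\lim\|g_E\|^2$, so that $m(0)=1$. Denote by $\mu$, $a$ and $b$ the values of $m$ on an anisotropic plane, a hyperbolic plane and a hyperbolic space of dimension four, respectively.

\begin{lemma}\label{identity}
$1+b+\frac12(q+1)^2a=\frac12(q-1)^2\mu+\theta$.
\end{lemma}
\begin{proof}
Let $Y$ be a subspace of $E$ with radical $I$. On $Y^n$ we have $f_E(u)=f_{Y/I}(u\bmod I)$. Hence the tuples spanning $Y$ contribute
$$
(m(Y/I)+o(1))\,D^{\dim I+(\dim(Y/I)-j)/2}
$$
to $D^{j/2}\|f_E\|^2$. The exponent is zero if $Y=I^\perp$ and negative otherwise. So
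\begin{equation}\label{strata}
\lim D^{j/2}\|f_E\|^2=\sum_Im(I^\perp/I),
\end{equation}
where $I$ runs over the totally isotropic subspaces of $E$. Put $k=n-\rk(A-B)$. Since $n$ is even, \eqref{strata} shows that the averages of $(-q)^k$, $q^k$ and $q^{2k}$ tend to
$$
\mu,\qquad a+2,\qquad b+(q+1)^2a+2(q+1),
$$
respectively. For $A\ne B$ we have $k\in\{0,1,2\}$, and so
$$
q^{2k}=\tfrac12(q+1)^2q^k+\tfrac12(q-1)^2(-q)^k-q^2.
$$
The pairs with $A=B$ contribute $\theta+o(1)$ to the average of the left side and $o(1)$ to that of the right side. The assertion follows.
\end{proof}

Let $V=F^n\oplus F^n$, with the alternating form $\omega((h,y),(h',y'))=y^th'-y'^th$. Three independent vectors of $V$ lie in $L(A)$ for at most one $A\in\cC$. A set of $k\ge q^2$ vectors contains at least $(k-q^2)^3$ independent ordered triples. Counting triples and using convexity, we get
\begin{equation}\label{triples}
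\E_A|X\cap L(A)|=O(D^{1/3})\qquad\mbox{for every $X\subseteq V$ with $|X|\le D$.}
\end{equation}

\subsection{Isotropic subgroups}

Let $\bH_E$ be the Hilbert space ultraproduct of the spaces $L^2(E^n)$. Its elements are the sequences of bounded norm, modulo those whose norm tends to zero.

The space $V_E=V\otimes E=E^n\oplus E^n$ carries the alternating form $\Omega((h,y),(h',y'))=y\cdot h'-y'\cdot h$. When $E$ is a line we identify $V_E$ with $V$. For $z=(h,y)\in V_E$ define the unitary operator
$$
(U_z\phi)(u)=\psi(y\cdot u-\tfrac12\,y\cdot h)\,\phi(u-h).
$$
Then $U_zU_{z'}=\psi(\frac12\Omega(z,z'))U_{z+z'}$, and $\tr\,U_z=0$ for $z\ne0$. Thus the $U_z$ form an orthogonal basis of the operators on $L^2(E^n)$. Also $\langle U_zv_A,v_A\rangle$ is $1$ if $z\in L(A)\otimes E$ and $0$ otherwise.

For an additive subgroup $M$ of $V_E$, let $M^\perp$ be its annihilator with respect to $\psi\circ\Omega$. Call $M$ {\em isotropic} if $M\subseteq M^\perp$. In that case $|M|\le D^j$, the operator $\Pi_M=\E_{z\in M}U_z$ is an orthogonal projection, and
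\begin{equation}\label{proj}
\|\Pi_Mv_A\|^2=|M_A|/|M|,\qquad\mbox{where } M_A=M\cap(L(A)\otimes E).
\end{equation}

A sequence $M$ of isotropic subgroups is {\em large} if $|M|\gg D^j$. For any two sequences of subgroups write $M\sim M'$ if $M\cap M'$ has bounded index in both. A large $M$ satisfies $M\sim M^\perp$. Let $\bS_E\subseteq\bH_E$ be the closed span of the ranges of the $\Pi_M$ with $M$ large. Within one $\sim$--class these ranges form a directed family. Ranges from different classes are orthogonal, since then
$$
\tr(\Pi_M\Pi_{M'})=\frac{D^j|M\cap M'|}{|M||M'|}=o(1).
$$

\begin{lemma}\label{inverse}
Let $E_1,\dots,E_4$ have dimension $j$ and let $Y$ have dimension $2j$. Let $\ell_i:Y\to E_i$ be linear surjections whose kernels pairwise meet trivially. If $\phi_i\in\bH_{E_i}$ and $\phi_1\perp\bS_{E_1}$, then $\Lambda=\E_{u\in Y^n}\prod_{i=1}^4\phi_i(\ell_iu)$ tends to $0$.
\end{lemma}
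\begin{proof}
We may assume that the $\phi_i$ are unit vectors. Put $c_i(z)=|\langle U_z\phi_i,\phi_i\rangle|$, so that $c_i\le1$ and $\sum_zc_i(z)^2=D^j$. The Cauchy--Schwarz inequality and Fourier expansion give
$$
|\Lambda|^2\le\E_{k\in(\ker\ell_4)^n}\,\E_u\prod_{i=1}^3\phi_i(\ell_iu-\ell_ik)\overline{\phi_i(\ell_iu)}\le\E_k\sum_{y}\prod_{i=1}^3c_i(\ell_ik,y_i),
$$
where $y$ runs over the triples such that $\sum_iy_i\cdot\ell_iu=0$ for all $u$. Each map $(k,y)\mapsto(\ell_ik,y_i)$ is a bijection onto $V_{E_i}$. Write $c=c_1$, and let $P$ be the probability distribution $c^2/D^j$. H\"older's inequality gives $|\Lambda|^6\le\sum_zP(z)c(z)$.

Suppose that $|\Lambda|\gg1$. Parseval's identity for the projections onto $\phi_1$ and $U_w\phi_1$ reads
\begin{equation}\label{selfdual}
\sum_zP(z)\psi(\Omega(z,w))=c(w)^2.
\end{equation}
Therefore $\sum_{z,z'}P(z)P(z')P(z+z')=D^{-2j}\sum_wc(w)^6\gg D^{-j}$. The terms in which one of the three arguments has $c<\epsilon$ add up to at most $3\epsilon^2D^{-j}$. So, for a small fixed $\epsilon$, the set $\{z:c(z)\ge\epsilon\}$ has $O(D^j)$ elements and contains $\gg D^{2j}$ solutions of $z+z'=z''$.

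Lemma \ref{bsg} provides a subgroup $H$ of order $O(D^j)$ having a coset of $P$--measure $\gg1$. By \eqref{selfdual}, the measure of every coset is at most
$$
P(H)=\E_{w\in H^\perp}c(w)^2.
$$
Thus $P(H)\gg1$.

Let $\rho$ be the average over $w\in H^\perp$ of the projection onto $U_w\phi_1$. Then $\tr\,\rho=1$ and $\tr\,\rho^2=P(H)$, so the top eigenspace of $\rho$ has bounded dimension. It is invariant under the $U_w$ with $w\in H^\perp$. Put $M=H\cap H^\perp$. By the commutation relations, a non--zero invariant subspace has dimension at least $|H^\perp/M|^{1/2}$. Hence $M$ is large.

Decompose $\phi_1=\sum_\chi\phi_\chi$ according to the characters of $M$. Then
$$
\sum_\chi\|\phi_\chi\|^4=\E_{w\in M}c(w)^2=P(M^\perp)\ge P(H)\gg1.
$$
So $\|\phi_\chi\|\gg1$ for some $\chi$. But $\phi_\chi$ lies in the range of $\Pi_{\ker\chi}$ and $\ker\chi$ is large. This contradicts $\phi_1\perp\bS_{E_1}$.
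\end{proof}

\subsection{The upper bound}

In this subsection $E$ is an anisotropic plane and $f=D^{1/2}f_E\in\bH_E$. By \eqref{strata}, $\|f\|^2=\mu$. We split $f$ into three orthogonal parts and bound them in terms of $\theta$, $a$ and $b$.

Let $f_1$ be the projection of $f$ onto $\bS_E$. For large $M\le V_E$ put $\zeta_M(A)=D|M_A|/|M|$. By \eqref{proj},
\begin{equation}\label{zeta}
\|\Pi_Mf\|\le\lim\E_A\sqrt{\zeta_M(A)}.
\end{equation}
Call $M$ {\em active} if the right side is positive. Then $f_1$ lies in the closed span of the ranges of the $\Pi_M$ with $M$ active.

Fix a basis of $E$ and write the elements of $V_E$ as pairs $(x,y)\in V^2$. Two independent vectors $x,y$ lie in no $L(A)$ unless $\omega(x,y)=0$. They lie in $L(A)$ for at most $q^{n-2}$ codewords, since the differences of such codewords induce non--degenerate forms on one space of dimension $n-2$. The dependent pairs lie in the subspaces $V_{E'}$, where $E'$ is a line of $E$. If $M$ is isotropic then $|M\cap V_{E'}|\le D$, so \eqref{triples} gives
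\begin{equation}\label{count}
\E_A|M_A|\le\frac{q^{n-2}}N\,\big|\{(x,y)\in M:\omega(x,y)=0\}\big|+O(D^{1/3}),
\end{equation}
the last term accounting for the dependent pairs. For large $M$ let $\iota(M)$ be the limiting proportion of pairs in $M$ with $\omega(x,y)=0$. Then
\begin{equation}\label{mean}
\lim\E_A\zeta_M(A)\le\iota(M)\,\theta/q^2.
\end{equation}

\begin{lemma}\label{active}
Let $M$ be active.
\begin{itemize}
\item[(i)] $|M\cap V_{E'}|$ is bounded for every line $E'$ of $E$.
\item[(ii)] If $\nu$ is the number of classes of large subgroups in the $\GL(E)$--orbit of the class of $M$, then $\iota(M)\le2(q+1)/(q\nu)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $E=E'\perp E''$, $M'=M\cap V_{E'}$ and $M''=M\cap V_{E''}$. Since $M$ is active and $\E_A\zeta_M$ is bounded, there are $\gg N$ codewords $A$ with $|M_A|\gg D$. By \eqref{triples}, for almost all of them $M_A$ contains $\gg D$ independent pairs. Each such pair extends to an independent triple by at least $|M'_A|-q^2$ vectors of $M'_A$, and likewise for $M''_A$. There are at most $2D^3$ triples in $M\times(M'\cup M'')$, and an independent one belongs to at most one codeword. As $N\ge D^2$, for one of these $A$ both $|M'_A|$ and $|M''_A|$ are bounded.

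The projection of $M_A$ to $V_{E'}$ has kernel $M''_A$. Its image lies in $L(A)\cap M'^\perp$, which has order $D|M'_A|/|M'|$. Hence $|M'|\le D|M'_A||M''_A|/|M_A|=O(1)$.

(ii) Let $\cR$ be the ring of $F$--endomorphisms of $E$ that map a subgroup of bounded index in $M$ into $M$. By (i) it has no element of rank one. So $\cR$ is a finite field, and its non--zero elements are the $g\in\GL(E)$ with $gM\sim M$.

Let $g^*$ be the adjoint of $g\in\GL(E)$. Then $(gM)^\perp\sim(g^*)^{-1}M$. Thus $\cR$ is closed under adjoints, and $\cR=\cR^+\oplus\cR^-$, the self--adjoint and skew--adjoint parts. If $gM$ is equivalent to a large subgroup, then $gM\sim(gM)^\perp$, and so $g^*g\in\cR^+$. The plane $E$ has $2(q+1)$ isometries. Therefore
$$
\nu\le2(q+1)\,\frac{|\cR^+|-1}{|\cR|-1}\le\frac{2(q+1)}{|\cR^-|}.
$$

The $q$ multiples of the quadratic form $\omega(x,y)$ are the forms $\frac12\Omega(z,gz)$ with $g$ skew--adjoint. The Gauss sum $\E_{z\in M}\psi(\frac12\Omega(z,gz))$ tends to zero unless the radical $\{z\in M:gz\in M^\perp\}$ has bounded index in $M$, that is, unless $g\in\cR^-$. Averaging over $g$ gives $\iota(M)\le|\cR^-|/q$.
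\end{proof}

\begin{lemma}\label{f1}
$\|f_1\|^2\le2(q+1)\theta/q^3$.
\end{lemma}
\begin{proof}
It suffices to prove this bound for $\sum_M\|\Pi_Mf\|^2$, where $M$ runs over a finite family of inequivalent active subgroups. Fix $\epsilon>0$. Let $\cC_M$ be the set of codewords with $\zeta_M(A)\ge\epsilon$, and let $\delta_M=\lim|\cC_M|/N$.

We claim that if $|\cC_M\cap\cC_{M'}|\gg N$, then $M'\sim gM$ for some $g\in\GL(E)$. Let $\Sigma$ be the set of triples $(x,y,y')$ with $(x,y)\in M$ and $(x,y')\in M'$. By Lemma \ref{active}(i), $|\Sigma|=O(D^2)$, so on average $L(A)^3$ contains $O(1)$ independent triples of $\Sigma$. By the same lemma, $x$ and $y$ are dependent in only $O(1)$ triples of $\Sigma$.

For $A\in\cC_M\cap\cC_{M'}$, the first coordinates of $M_A$ and of $M'_A$ form subgroups of bounded index in $L(A)$. Hence $|\Sigma\cap L(A)^3|\gg D$. On average, then, $\gg D$ of these triples satisfy one fixed relation $y'=\alpha x+\beta y$. With $g(x,y)=(x,\alpha x+\beta y)$ we get $\E_A|(M'\cap gM)_A|\gg D$, and \eqref{count} yields $|M'\cap gM|\gg D^2$. Lemma \ref{active}(i) forces $\beta\ne0$, which proves the claim.

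So, for all but $o(N)$ codewords $A$, the classes of the $M$ with $A\in\cC_M$ lie in one $\GL(E)$--orbit. Lemma \ref{active}(ii) now gives $\sum_M\delta_M\,\iota(M)\le2(q+1)/q$. By \eqref{zeta}, \eqref{mean} and the Cauchy--Schwarz inequality,
$$
\|\Pi_Mf\|\le\sqrt\epsilon+\sqrt{\delta_M\,\iota(M)\,\theta/q^2}.
$$
Square, sum over the family, and let $\epsilon$ tend to zero.
\end{proof}

A {\em splitting} $s$ of a non--degenerate plane is an unordered decomposition $E'\perp E''$ into two lines. Let $\bP_s$ be the closed span of the vectors $\phi'\otimes\phi''$ with $\phi'\in\bH_{E'}$ and $\phi''\in\bH_{E''}$. A vector is orthogonal to $\bP_s$ if and only if its operator norm with respect to $s$ tends to zero. Let $\bP_s^\circ$ be the closed span of those products for which $\phi'\perp\bS_{E'}$ and $\phi''\perp\bS_{E''}$. By Lemma \ref{inverse}, $\bP_s^\circ\perp\bP_t$ for distinct splittings $s,t$.

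Let $f_2$ be the sum of the projections of $f$ onto the spaces $\bP_s$, over all splittings of $E$, and put $f_3=f-f_1-f_2$.

\begin{lemma}\label{f2}
The vectors $f_1,f_2,f_3$ are pairwise orthogonal, and $f_3$ is orthogonal to $\bS_E$ and to every $\bP_s$. Moreover $\|f_2\|^2\le a(q+1)/(q-1)$.
\end{lemma}
\begin{proof}
Let $s$ be a splitting $Y=E'\perp E''$ of any non--degenerate plane, and let $\phi',\phi''$ be unit vectors. We have
$$
\E_A|\langle v''_A,\phi''\rangle|^2\le\|f_{E''\perp-E''}\|=O(D^{-1/2}).
$$
If $\phi'$ lies in the range of $\Pi_M$ for a large $M\le V_{E'}$, then $\E_A|\langle v'_A,\phi'\rangle|^2=O(D^{-2/3})$, by \eqref{triples} and \eqref{proj}. In that case $\langle D^{1/2}f_Y,\phi'\otimes\phi''\rangle=o(1)$, by the Cauchy--Schwarz inequality. The same holds with the two factors interchanged. So the projection of $D^{1/2}f_Y$ onto $\bP_s$ lies in $\bP_s^\circ$. Denote its squared norm by $r(E',E'')$. It follows that $f-f_2$ is orthogonal to every $\bP_s$, and that $\|f_2\|^2$ is the sum of $r(E',E'')$ over the splittings of $E$.

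Let $M\le V_E$ be large and put $M'=M\cap V_{E'}$. Extending $\phi''$ to an orthonormal basis and summing over it, we find
$$
\|\Pi_M(\phi'\otimes\phi'')\|^2\le\frac{D|M'|}{|M|}\,\|\Pi_{M'}\phi'\|^2.
$$
The right side tends to zero if $M'$ is not large, and also if $M'$ is large and $\phi'\perp\bS_{E'}$. Hence $f_2\perp\bS_E$. By Lemma \ref{active}(i), it also follows that $f_1$ is orthogonal to every $\bP_s$. This proves the first assertion.

For orthogonal projections $P',P''$ of bounded rank,
$$
\|(P'\otimes P'')f_Y\|^2=\E_{A,B}\,\langle P'v'_A,v'_B\rangle\langle P''v''_A,v''_B\rangle,
$$
while $\E_{A,B}|\langle P'v'_A,v'_B\rangle|^2=\|(P'\otimes\overline{P'})f_{E'\perp-E'}\|^2$. Taking the supremum over $P',P''$, we obtain
$$
2r(E',E'')\le r(E',-E')+r(E'',-E'').
$$
Let $r$ be the sum of $r(E',-E')$ over the two isometry types of line. Among the $q+1$ lines of $E$ the two types occur equally often, so $\|f_2\|^2\le(q+1)r/4$.

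Now take $Y$ hyperbolic. Up to $o(1)$, the difference $D^{1/2}f_Y-g_Y$ is the sum of the functions $D^{1/2}1_{I^n}$ for the two isotropic lines $I$. These have operator norm $D^{-1/2}$ with respect to every splitting. So $g_Y$ and $D^{1/2}f_Y$ have the same projections onto the $\bP_s$, and these projections are pairwise orthogonal. The $q-1$ non--isotropic lines of $Y$ are equally divided between the two types. Hence $(q-1)r/4\le a$.
\end{proof}

\begin{lemma}\label{f3}
$\|f_3\|^2\le2\sqrt b/(q(q-1))$.
\end{lemma}
\begin{proof}
Assume $f_3\ne0$ and put $\phi=f_3/\|f_3\|$. The space $Y=E\perp-E$ is hyperbolic, and
$$
\lim\langle Df_Y,\phi\otimes\bar\phi\rangle=\lim D\,\E_A|\langle v_A,\phi\rangle|^2\ge|\langle f,\phi\rangle|^2=\|f_3\|^2.
$$
We first show that $Df_Y$ may be replaced by $g_Y$ here. By inclusion--exclusion over the subspaces of $Y$ and the proof of \eqref{strata}, $Df_Y-g_Y$ is, up to $o(1)$, a fixed linear combination of the functions $Df_Y1_{(I^\perp)^n}$ with $I\ne0$ totally isotropic. Regard these as operators with respect to $E\perp-E$.

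If $I$ is a plane, it is the graph of a bijection from $E$ to $-E$, and the operator has norm $D^{-1}$. If $I$ is a line, it is spanned by $e+e'$ with non--isotropic $e\in E$ and $e'\in-E$. The operator is then the tensor product of an identity operator with $f_{\langle e,e'\rangle^\perp}$, and it has norm $O(D^{-1/2})$. Thus
$$
\langle g_Y,\phi\otimes\bar\phi\rangle\ge\|f_3\|^2.
$$

There are $q^2(q-1)^2/4$ unordered decompositions of $Y$ into two orthogonal anisotropic planes. Transport $\phi\otimes\bar\phi$ to each of them by an isometry. Since $g_Y$ is invariant, the resulting unit vectors all have the same inner product with $g_Y$. We claim that they are pairwise orthogonal in $\bH_Y$.

Consider two different decompositions $E_1\perp E_2$ and $E_3\perp E_4$. If the four planes pairwise meet trivially, apply Lemma \ref{inverse}. Otherwise we may assume that $E_1\cap E_3$ is a line. Then $E_2\cap E_4=(E_1+E_3)^\perp$ is a line too. Let $Y'$ be the plane orthogonal to these two lines. For $y\in Y'^n$ let $y_i$ be its orthogonal projection to $(E_i\cap Y')^n$. After averaging over the coordinates on the two common lines, the inner product becomes
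$$
\E_y\,k(y_1,y_3)\,k'(y_2,y_4).
$$
Each of $k,k'$ is a product of two operators of Hilbert--Schmidt norm $1$. By Lemma \ref{f2} these operators have operator norm $o(1)$. So $\|k\|$ and $\|k'\|$ are $o(1)$. Both $(y_1,y_3)$ and $(y_2,y_4)$ are coordinate systems on $Y'^n$, and the claim follows from the Cauchy--Schwarz inequality.

Bessel's inequality now gives $b\ge q^2(q-1)^2\|f_3\|^4/4$.
\end{proof}

\begin{theorem}\label{sym}
For every odd prime power $q$ there is an $n_0$ such that, for all even $n\ge n_0$, an $(n-2)$--code of $\cS_{n,q}$ has at most $\frac83\,q^{2n}$ elements.
\end{theorem}
\begin{proof}
Otherwise the codes in this section can be chosen with $\theta\le3/8$. We have $\mu=\|f_1\|^2+\|f_2\|^2+\|f_3\|^2$. Lemmas \ref{identity}, \ref{f1}, \ref{f2} and \ref{f3} give
$$
1+b+\frac{(q+1)^2}2\,a\le\frac{(q-1)^2(q+1)}{q^3}\,\theta+\frac{q^2-1}2\,a+\sqrt b+\theta.
$$
Since $\sqrt b\le b+1/4$, it follows that
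$$
\frac34\le\Big(1+\frac{(q-1)^2(q+1)}{q^3}\Big)\theta.
$$
The coefficient of $\theta$ is less than $2$, so $\theta>3/8$, a contradiction.
\end{proof}

The proof gives no explicit value of $n_0$. Theorems \ref{main} and \ref{sym} settle the first non--trivial cases of the following question.

\begin{prob}
Fix $n-d$, with $d$ even, and let $n$ be large. For odd $n$, is the size of a $d$--code of $\cH_{n,q^2}$ at most the additive bound times a factor independent of $n$? For even $n$, does the same hold in $\cS_{n,q}$ with a factor independent of both $n$ and $q$?
\end{prob}

\end{document}
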